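\documentclass[a4paper,12pt]{article}
\usepackage[body={165mm,225mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\icr}{\operatorname{cr}_{-}}
\newcommand{\mcr}{\operatorname{mcr}}

\title{Adjacent Crossings Can Be Removed at No Cost in Cubic Graphs, and a Linear Bound for Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple graph and let $\crs(G)$ be its crossing number. If we count only the crossings between edges with no common end, the minimum over all drawings is the {\em independent crossing number} $\icr(G)$. Whether the two numbers always agree is a question going back to a remark of Tutte in 1970. In this paper we prove that they agree for every graph of maximum degree at most $3$. For arbitrary graphs we prove that the minor crossing number is at most $4\icr(G)$. It follows that $\crs(G)\le\Delta^2\icr(G)$, where $\Delta$ is the maximum degree. The proofs combine a branched cover of the sphere with a local redrawing whose cost is controlled on average over the edges. The equality for $\Delta\ge4$ is left open.

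\begin{description}
\item[Keywords:] crossing number, independent crossing number, adjacent edges, cubic graphs, minor crossing number, branched covers
\item[Mathematics Subject Classification:] primary 05C10; secondary 05C62
\end{description}
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all arcs are tame. A {\em drawing} of $G$ places the vertices at distinct points of the sphere and represents each edge by a simple arc which joins its ends and contains no other vertex. Two arcs have finitely many common interior points. At each of them they cross, and no third arc passes there. Two edges are {\em adjacent} if they have a common end and {\em independent} otherwise, and we apply the same words to their crossings. The {\em crossing number} $\crs(G)$ is the least number of crossings in a drawing of $G$. The {\em independent crossing number} $\icr(G)$ is the least number of independent crossings. Clearly $\icr(G)\le\crs(G)$.

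Tutte \cite{Tutte1970} took the view that crossings of adjacent edges are ``trivial, and easily got rid of''. It is true that a drawing with $\crs(G)$ crossings has none. However, the usual way of removing them can create independent crossings, so this does not give $\icr(G)=\crs(G)$. Pach and T\'oth \cite{PachToth2000} made the distinction explicit, and the equality is recorded as an open problem in Schaefer's survey \cite{Schaefer}.

Previous work goes through the {\em independent odd crossing number}, which counts the pairs of independent edges that cross an odd number of times and is at most $\icr(G)$. By the Hanani--Tutte theorem \cite{Hanani1934,Tutte1970}, $\icr(G)=0$ implies $\crs(G)=0$. The closest work that we know is that of Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{PSS2010}. Their results give the equality when $\icr(G)\le2$, and the quadratic bound $\crs(G)\le\binom{2\icr(G)}{2}$ in general. On the other hand, Fulek, Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{FPSS2012} showed that ignoring adjacent edges does change the odd crossing number.

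Here we solve the problem for cubic graphs, and hence for all graphs of maximum degree at most $3$. The crossing number is already NP-hard on this class \cite{Hlineny2006}. We do not obtain the equality for higher degrees. For them we prove a bound which holds for all graphs and which shows that the two numbers are within a constant factor whenever the degrees are bounded.

Section 2 gives an example and introduces the sets used in our counts. Section 3 states the results. In Section 4 we extend the notion of a drawing and prove a {\em Lifting Theorem}, which is needed for both results. Section 5 treats cubic graphs, Section 6 treats arbitrary degrees, and Section 7 contains some final remarks.

\section{An example and the counting tools}

Consider the usual projection of the figure-eight knot. It is a closed plane curve with Gauss code
$$(a,d,\ b,a,\ c,b,\ d,c).$$
Put a vertex before each of the four displayed pairs. We get a drawing of the $4$-cycle with edges $e_j=v_jv_{j+1}$, indices taken mod $4$:
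\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
edge & $e_1$ & $e_2$ & $e_3$ & $e_4$\\ \hline
crossings, in order from $v_j$ to $v_{j+1}$ & $a,d$ & $b,a$ & $c,b$ & $d,c$\\ \hline
\end{tabular}
\end{center}
All four crossings are adjacent. The usual way to remove $a$ is to exchange the parts of $e_1$ and $e_2$ between $v_2$ and $a$. After this exchange $b$ is a crossing of $e_1$ with $e_3$, and $d$ is a crossing of $e_2$ with $e_4$. Thus two independent crossings have appeared. By the symmetry of the code, the same happens if we start at $b$, $c$ or $d$. For this reason we shall always redraw an edge together with all the edges adjacent to it.

Fix a drawing. We call the edges adjacent to an edge its {\em neighbors}, and we call an edge {\em tangled} if some neighbor crosses it. Let $e$ and $f$ have the common end $u$. Follow $e$ from $u$, and let $x(e,f)$ be the last point of $e$ which lies on $f$. This point is $u$ if the two edges do not cross. The {\em head} $H(e,f)$ is the part of $e$ from $u$ to $x(e,f)$. Note that $x(e,f)$ and $x(f,e)$ may differ.

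For an interior point $y$ of $e$ which is not an adjacent crossing, put
$$M(y,e)=\{f \mid f\text{ is a neighbor of }e\text{ and }y\in H(e,f)\},\qquad m(y,e)=|M(y,e)|.$$
So $f\in M(y,e)$ if and only if $f$ crosses $e$ somewhere beyond $y$, as seen from their common end. In this case both $e$ and $f$ are tangled.

In the example, $H(e_2,e_1)$ runs from $v_2$ through $b$ to $a$. As $y$ moves along $e_1$ from $v_1$ to $v_2$, the set $M(y,e_1)$ takes the values $\{e_4\}$, $\{e_2,e_4\}$ and $\{e_2\}$.

When we redraw around an edge $f$ we erase the heads $H(e,f)$ of its neighbors. The sets $M$ then play two roles. The sets $M(y,f)$ with $y$ on $f$ bound what this redrawing costs. The set $M(y,e)$ lists the edges whose redrawing erases the point $y$ of $e$. Summing over all tangled edges lets us compare the two.

\section{Statement of the Main Results}

For a drawing $D$, let $i(D)$ be the number of independent crossings. Let $p(D)$ be the number of {\em pairs} of adjacent edges which cross at least once.

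\begin{proposition}[Main Lemma]\label{prop:lemma}
Let $D$ be a drawing of a cubic graph with $p(D)>0$. Then the graph has a drawing $D'$ such that either $i(D')<i(D)$, or $i(D')=i(D)$ and $p(D')<p(D)$.
\end{proposition}

\begin{proposition}[Main Theorem]\label{prop:main}
If $G$ has maximum degree at most $3$, then $\icr(G)=\crs(G)$.
\end{proposition}

Both are proved in Section 5. For the general result we use the {\em minor crossing number} $\mcr(G)$ of Bokal, Fijav\v{z} and Mohar \cite{BFM2006}. It is the least crossing number of a graph which has $G$ as a minor.

\begin{proposition}[Linear bound for arbitrary graphs]\label{prop:general}
Every graph $G$ satisfies $\mcr(G)\le4\icr(G)$. Consequently, if $G$ has maximum degree $\Delta$, then $\crs(G)\le\Delta^2\icr(G)$.
\end{proposition}

This is proved in Section 6.

\section{Models and a Lifting Theorem}

A {\em model} of $G$ consists of the following {\em objects} in the sphere. For each vertex $u$ there is a connected plane graph $B_u$, possibly a single point, called a {\em branch set}. For each edge $uv$ there is a simple arc from $B_u$ to $B_v$, which meets these two sets only at its respective ends. We identify the edge with its arc. Several arcs may have the same end on a branch set. Apart from these incidences, distinct objects meet in finitely many points. Each of them is a crossing of exactly two objects, and is neither an end of an arc nor a vertex of a branch set.

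A drawing is a model whose branch sets are points. The definitions of Section 2 extend to models. If $e$ and $f$ have the common end $u$ in $G$, then $H(e,f)$ runs along $e$ from its end on $B_u$ to its last crossing $x(e,f)$ with $f$. It consists of that end alone if $e$ does not cross $f$.

The next result frees an edge which is crossed only by its neighbors. In \cite{PSS2010} this is done under a weaker hypothesis, which concerns only parities. The point here is that the crossings elsewhere do not increase.

\begin{proposition}[Lifting Theorem]\label{prop:lift}
Let $f=uv$ be an edge of a model. Suppose that $f$ is crossed only by its neighbors and that $B_u\cap B_v=\emptyset$. Then there is a model of the same graph in which $f$ is not crossed, and in which any two objects cross at most as often as before. If the given model is a drawing, so is the new one.
\end{proposition}

\begin{proof}
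Let $N\ge2$ be greater than the number of crossings on $f$. Identify the sphere with $\mathbb C\cup\{\infty\}$ so that $f$ is the ray $[0,\infty]$, and consider the branched cover $\pi(z)=z^N$ of the sphere by another sphere. The preimage of $f$ consists of $N$ arcs from $0$ to $\infty$. They divide the covering sphere into $N$ open {\em sheets}, and $\pi$ maps each sheet homeomorphically onto the complement of $f$. Fix one sheet $S$. We draw the new model in the covering sphere as follows.

\begin{enumerate}
\item Replace $B_u$ and $B_v$ by their full preimages. These are connected, because $B_u$ and $B_v$ are connected and each contains a branch point. They are disjoint. If $B_u$ or $B_v$ is a point, so is its preimage.
\item The other branch sets and the edges independent of $f$ are disjoint from $f$. Lift them into $S$.
\item A neighbor of $f$ has an end on a branch set $B_w$ with $w\ne u,v$. Take the lift of the neighbor for which this end lies in $S$. Its other end lies on the preimage of $B_u$ or $B_v$, as required.
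\item The lifts chosen in step 3 cross $\pi^{-1}(f)$ fewer than $N$ times in all. So one of the $N$ arcs of $\pi^{-1}(f)$ is not crossed. Take it as the new $f$.
\end{enumerate}

The result is a model. Each of its crossings projects to a crossing of the same two objects. These objects are not $B_u$ and $B_v$, so $\pi$ is injective on at least one of them. Hence at most one new crossing lies above each old one.
\end{proof}

In the example of Section 2, take $f=e_1$ and $N=3$. The edge $e_3$ is lifted into $S$, while the heads of $e_2$ and $e_4$ are lifted outside $S$. So $b$ and $c$ disappear along with $a$ and $d$, and we obtain a plane $4$-cycle.

\section{Basic results for the proof of the Main Lemma}

Throughout this section $D$ is a drawing of a cubic graph. If $y$ is an independent crossing of the edges $e$ and $h$, put
$$s(y)=|M(y,e)\cap M(y,h)|.$$
For a tangled edge $f$, let $Y(f)$ be the set of independent crossings on $f$. Let $Z(f)$ be the set of independent crossings which lie on a head $H(e,f)$ for some neighbor $e$ of $f$. These two sets are disjoint. Sums over $f$ range over the tangled edges.

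\begin{proposition}\label{prop:count}
$\displaystyle\sum_f|Z(f)|=\sum_f\ \sum_{y\in Y(f)}\Bigl(m(y,f)-\frac{s(y)}2\Bigr).$
\end{proposition}

\begin{proof}
Let $y$ be an independent crossing of $e$ and $h$. Then $y\in Z(f)$ if and only if $f\in M(y,e)\cup M(y,h)$. So $y$ contributes
$$m(y,e)+m(y,h)-s(y)=\Bigl(m(y,e)-\frac{s(y)}2\Bigr)+\Bigl(m(y,h)-\frac{s(y)}2\Bigr)$$
to the left side. If $e$ is not tangled, then $m(y,e)=s(y)=0$ and the term of $e$ vanishes; likewise for $h$. Thus $y$ contributes the same amount to the right side.
\end{proof}

We now attach two new drawings $D_f^1$ and $D_f^2$ to each tangled edge $f=uv$. Let $e_1,e_2$ be its neighbors at $u$, and $g_1,g_2$ those at $v$. Take a thin closed disk $R$ around $f$ which contains no vertex other than $u,v$ and no crossing other than those on $f$.

Erase $f$, $u$, $v$ and the four heads $H(e_j,f)$, $H(g_j,f)$. What is left of a neighbor $e$ meets $R$ in a short arc from $x(e,f)$ to a point $t(e)$ of $\partial R$, which we call its {\em terminal}. Erase these four short arcs too. What remains in $R$ is a family of disjoint {\em chords}, one for each $y\in Y(f)$. They cut $R$ into a row of {\em cells}, ordered from $u$ to $v$. The terminal $t(e)$ lies on the cell which contained $x(e,f)$.

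Identify $R$ with a round disk in which the chords are straight and the terminals are in general position. Draw the straight segment $\lambda_u$ from $t(e_1)$ to $t(e_2)$, and the straight segment $\lambda_v$ from $t(g_1)$ to $t(g_2)$. Let $c(f)\in\{0,1\}$ be the number of crossings of these two segments. Let $J(f)$ be the set of those $y\in Y(f)$ whose chord is crossed by both.

We shall put $u$ on $\lambda_u$ and $v$ on $\lambda_v$, away from all crossings, and draw $f$ as the straight segment between them. The two parts of $\lambda_u$ complete $e_1$ and $e_2$, and the two parts of $\lambda_v$ complete $g_1$ and $g_2$. The new $f$ is crossed by no neighbor. The positions of $u$ and $v$ are chosen as follows.

\begin{itemize}
\item Suppose $J(f)=\emptyset$. The cells met by $\lambda_u$ form an interval of the row, as do those met by $\lambda_v$, and the two intervals have at most one cell in common. If they have one, put $u$ and $v$ in it. Otherwise put each vertex in the cell of its interval which is nearest to the other interval. Call this drawing both $D_f^1$ and $D_f^2$.
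\item Suppose $J(f)\ne\emptyset$. In $D_f^1$ put both vertices in the cell just before the first chord of $J(f)$. In $D_f^2$ put both in the cell just after the last chord of $J(f)$.
\end{itemize}

In all cases the chords of $J(f)$ are crossed twice, and the other chords at most once.

Call a crossing of $D_f^j$ {\em harmless} if its two edges are adjacent and already cross each other somewhere in $D$. Let $b_j(f)$ be the number of crossings of $D_f^j$ which are not harmless.

\begin{proposition}\label{prop:enough}
If $b_j(f)\le i(D)$, then $D'=D_f^j$ satisfies the conclusion of the Main Lemma.
\end{proposition}

\begin{proof}
We have $i(D')\le b_j(f)\le i(D)$. Suppose that $i(D')=i(D)$. Then $i(D')=b_j(f)$, so every adjacent crossing of $D'$ is harmless. Thus every adjacent pair which crosses in $D'$ also crosses in $D$. As $f$ is tangled in $D$ but not in $D'$, we get $p(D')<p(D)$.
\end{proof}

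\begin{proposition}\label{prop:cost}
For every tangled edge $f$,
$$\frac{b_1(f)+b_2(f)}2-i(D)\ \le\ c(f)+\sum_{y\in J(f)}\Bigl(1-\frac{s(y)}2\Bigr)-|Z(f)|.$$
\end{proposition}

\begin{proof}
Each crossing of $D_f^j$ outside $R$ is a crossing of the same two edges in $D$. The adjacent ones are therefore harmless, and there are $i(D)-|Y(f)|-|Z(f)|$ independent ones. Inside $R$ there are at most $|Y(f)|+|J(f)|+c(f)$ crossings. It remains to show that, for each $y\in J(f)$, the two drawings together have at least $s(y)$ harmless crossings on the chord of $y$.

Let $h$ be the edge which contains this chord, and let $e\in M(y,f)\cap M(y,h)$. Then $e$ is a neighbor of $f$, say $e=e_1$. Moreover, $e$ is adjacent to $h$ and crosses $h$ in $D$. The point where $\lambda_u$ crosses the chord lies between the two positions chosen for $u$. So it belongs to $e_1$ in exactly one of the two drawings, and in that drawing it is harmless. Different edges $e$ give different crossings.
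\end{proof}

\begin{proposition}\label{prop:local}
If $f$ is tangled and $Y(f)\ne\emptyset$, then
$$c(f)+\sum_{y\in J(f)}\Bigl(1-\frac{s(y)}2\Bigr)-\sum_{y\in Y(f)}\Bigl(m(y,f)-\frac{s(y)}2\Bigr)\ <\ 1 .$$
\end{proposition}

\begin{proof}
Let $y\in J(f)$. Since $\lambda_u$ crosses its chord, one of the points $x(e_j,f)$ lies between $y$ and $v$, and then $e_j\in M(y,f)$. In the same way one of $g_1,g_2$ belongs to $M(y,f)$. So $m(y,f)\ge2$, and the contribution of $y$ to the left side is $1-m(y,f)\le-m(y,f)/2$.

A crossing $y\in Y(f)\setminus J(f)$ also contributes at most $-m(y,f)/2$, because $s(y)\le m(y,f)$. Hence the left side is at most
$$c(f)-\frac12\sum_{y\in Y(f)}m(y,f).$$
This is less than $1$ if some $m(y,f)$ is positive. Otherwise take any $y\in Y(f)$. As $M(y,f)=\emptyset$, both points $x(e_j,f)$ precede $y$ on $f$, and both points $x(g_j,f)$ follow it. So the chord of $y$ separates $\lambda_u$ from $\lambda_v$, and $c(f)=0$.
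\end{proof}

\begin{proof}[{\bf Proof of the Main Lemma (Proposition \ref{prop:lemma})}]
Suppose that some tangled edge $f$ has $Y(f)=\emptyset$. The Lifting Theorem gives a drawing $D'$ with $i(D')\le i(D)$ and $p(D')<p(D)$, and we are done.

So assume that $Y(f)\ne\emptyset$ for each of the $q\ge1$ tangled edges. Add the inequalities of Proposition \ref{prop:cost}, replace $\sum_f|Z(f)|$ by means of Proposition \ref{prop:count}, and apply Proposition \ref{prop:local} to each $f$. We obtain
$$\sum_f\Bigl(\frac{b_1(f)+b_2(f)}2-i(D)\Bigr)<q .$$
Hence $b_j(f)<i(D)+1$ for some $f$ and $j$. These are integers, so $b_j(f)\le i(D)$, and Proposition \ref{prop:enough} applies.
\end{proof}

\begin{proof}[{\bf Proof of the Main Theorem (Proposition \ref{prop:main})}]
Take a drawing of $G$ with $k=\icr(G)$ independent crossings. Let $K$ be $K_4$ with one edge subdivided once. Close to each vertex $u$ draw $3-\deg(u)$ small plane copies of $K$, and join $u$ to their vertices of degree $2$ without making crossings. We get a drawing of a cubic graph $G^+\supseteq G$ with $k$ independent crossings.

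Apply the Main Lemma for as long as $p>0$. The pair $(i,p)$ decreases lexicographically, so the process stops. The last drawing of $G^+$ has no adjacent crossings and at most $k$ independent ones. Thus $\crs(G)\le\crs(G^+)\le k$. The opposite inequality is clear.
\end{proof}

\section{Graphs of arbitrary degree}

We now work with models. We give each crossing a {\em price}, according to the two objects which form it:
\begin{center}
\begin{tabular}{|l|c|}\hline
two adjacent edges & $0$\\ \hline
two independent edges & $4$\\ \hline
an edge and a branch set & $2$\\ \hline
two branch sets & $1$\\ \hline
\end{tabular}
\end{center}
The price of a model is the sum of the prices of its crossings. A crossing is {\em paid} if its price is positive. For a tangled edge $f$, let $Y(f)$ now denote the set of paid crossings on $f$. Let $z(f)$ be the total price of the crossings which lie on at least one head $H(e,f)$.

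\begin{proposition}[Redrawing with branch sets]\label{prop:sets}
Let $f=uv$ be a tangled edge of a model, with $Y(f)\ne\emptyset$. There is a model with fewer adjacent crossings whose price exceeds the given one by at most
$$2\sum_{y\in Y(f)}m(y,f)-z(f).$$
\end{proposition}

\begin{proof}
Add a short uncrossed piece at each end of $f$ to $B_u$ and to $B_v$, respectively. Enclose the rest of $f$ in a thin rectangle $R$, so that $f$ runs horizontally from the left side, at $B_u$, to the right side, at $B_v$. Erase this part of $f$. For each neighbor $e$ which crosses $f$, erase $H(e,f)$ and the short arc which follows it in $R$. What is left of $e$ starts at a terminal on the top or bottom side of $R$.

What remains in $R$ are the chords of the crossings $y_1,\ldots,y_r$ of $Y(f)$, numbered from the left. They cut $R$ into cells $C_0,\ldots,C_r$, where $r\ge1$. We may assume that the chords are vertical, and that the terminals and the chords have distinct abscissae. We enlarge $B_u$ and $B_v$ inside $R$ in three steps.

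\begin{enumerate}
\item In $C_0$ draw a horseshoe, open to the right, which runs close to the top, left and bottom sides and reaches past all the terminals of $C_0$. Join it to $B_u$ at the left side and add it to $B_u$. Add a symmetric horseshoe in $C_r$ to $B_v$.
\item From the bend of each horseshoe draw a horizontal {\em spine} along the middle of $R$, and add it to the same branch set. The two spines are disjoint. Each ends inside the opposite horseshoe, past all terminals, without touching that horseshoe.
\item Join each terminal to its branch set by a vertical segment, which is added to that set. For an edge at $u$ with terminal on $C_0$, or an edge at $v$ with terminal on $C_r$, the segment ends on the nearby arm of the horseshoe and crosses nothing. Every other segment is called {\em long}, and ends on the spine of its own branch set. It crosses the other spine at most once, the other horseshoe at most once, and nothing else.
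\end{enumerate}

Finally, draw $f$ as a short uncrossed segment between the spines. No chord belongs to $B_u$, to $B_v$, or to an edge at $u$ or $v$. So we have a model. No crossing of two edges has been created and those on $f$ are gone, so there are fewer adjacent crossings.

Each $y_j$ has been replaced by two crossings with the spines, each of half its price. Erasing the heads lowers the price by $z(f)$. Each long segment raises it by at most $2$. A long segment belongs either to an edge at $u$ in $M(y_1,f)$, or to an edge at $v$ in $M(y_r,f)$. No neighbor of $f$ is at both $u$ and $v$. Hence there are at most $\sum_{y\in Y(f)}m(y,f)$ long segments, also when $r=1$.
\end{proof}

\begin{proposition}\label{prop:sum}
In every model, with sums over the tangled edges,
$$\sum_f z(f)\ \ge\ 2\sum_f\ \sum_{y\in Y(f)}m(y,f).$$
\end{proposition}

\begin{proof}
We compare the contributions of a paid crossing $y$ to the two sides. If $y$ lies on two edges $e$ and $h$, its contribution to the left side is
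$$4\,|M(y,e)\cup M(y,h)|\ \ge\ 2m(y,e)+2m(y,h).$$
If it lies on an edge $e$ and a branch set, it contributes $2m(y,e)$ to both sides. If it lies on two branch sets, it contributes nothing.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:general}}]
Among the models of $G$ of least price, choose one with the fewest adjacent crossings. A drawing is a model, so this price is at most $4\icr(G)$. We claim that no edge is tangled.

Suppose otherwise, and let $f=uv$ be any tangled edge. If $B_u$ crossed $B_v$, we could redraw $f$ as a short uncrossed arc next to that crossing, contrary to the choice of the model. So $B_u\cap B_v=\emptyset$. If $Y(f)$ were empty, the Lifting Theorem would also contradict that choice. Hence Proposition \ref{prop:sets} applies to every tangled edge. By Proposition \ref{prop:sum}, for at least one of them it does not increase the price. This is again a contradiction, and the claim follows.

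Thus every crossing of the model has price at least $1$. After subdividing edges where necessary, the branch sets and the arcs form a drawing of a simple graph with at most $4\icr(G)$ crossings. Contracting the branch sets shows that this graph has $G$ as a minor. So $\mcr(G)\le4\icr(G)$.

Bokal, Fijav\v{z} and Mohar \cite{BFM2006} proved that $\crs(G)\le\lfloor\Delta/2\rfloor^2\mcr(G)$ for every graph of maximum degree $\Delta$. Therefore $\crs(G)\le4\lfloor\Delta/2\rfloor^2\icr(G)\le\Delta^2\icr(G)$.
\end{proof}

\section{Concluding Remarks}

The proof of the Main Theorem is a redrawing procedure. A cubic graph on $n$ vertices has $3n$ adjacent pairs of edges. So, from a drawing with $k$ independent crossings, at most $(k+1)(3n+1)$ steps are needed.

Whether $\icr(G)=\crs(G)$ holds for all graphs remains open. By our results a counterexample must have $\Delta\ge4$, and its two crossing numbers differ by a factor of at most $\Delta^2$. The degree enters Section 5 through the fact that the two neighbors at an end of $f$ can be drawn together as one segment. Two segments cross at most once, and each vertex can slide freely along its own. For higher degrees the segments become stars, which may have to cross each other several times, and our count does not pay for those crossings.

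\end{document}
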